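\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[State transfer in graphs of bounded degree]
{Krawtchouk polynomials and the maximal distance of perfect state transfer in graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a quantum state can be perfectly transferred in a simple graph of maximum degree $k$. For all sufficiently large $k$, the answer is the largest even integer $D$ with $D(D+2)\le 2k^2$. In particular, the bound $D\le k$ suggested by Kay is false. It first fails at $k=5$, where we give an example on $50$ vertices. The extremal graphs realize the Jacobi matrix of the Krawtchouk polynomials.
\end{abstract}

\keywords{Perfect state transfer, quantum walks, Jacobi matrices, Krawtchouk polynomials. AMS classification: 05C50, 33C45, 81P45}

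\maketitle

\section{Introduction}

In this paper we find the exact relation between the maximum degree of a graph and the distance over which it can transfer a quantum state without loss. Let $G$ be a finite simple graph with adjacency matrix $A$. There is \emph{perfect state transfer} between distinct vertices $a$ and $b$ if
\begin{equation}\label{pst}
e^{i\tau A}e_a=\gamma e_b
\end{equation}
for some $\tau>0$ and $|\gamma|=1$. We write $D(k)$ for the largest distance between two such vertices in a graph of maximum degree at most $k$.

The notion comes from the study of spin networks \cite{Bose,CDEL}. There the degree is the number of qubits to which one qubit must be coupled. Cartesian powers of the paths $P_2$ and $P_3$ show that $D(k)\ge k$ \cite{CDDEKL}. Godsil \cite{Godsil} proved that $D(k)$ is finite, and his eigenvalue count gives $D(k)\le 2k$. Kay \cite{Kay} improved this to $\sqrt2\,k$ for spectrally extremal vertices. The eigenvalue spacing behind that bound is now known in general (see \cite[Section~2]{CG}).

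Kay observed that no known example has distance larger than its degree. He asked whether the bound $\sqrt2\,k$ can be saturated or whether the true bound is $k$, and he suspected the latter \cite[Section~3]{Kay}. The related question of the number of vertices and edges is discussed in \cite{CouSize,CG,Kay}. We do not consider it here.

Our main result is the following. Let $j(k)$ be the largest integer $j\ge0$ such that
\begin{equation}\label{jk}
2j(j+1)\le k^2 .
\end{equation}

\begin{theorem}\label{main}
For every $k\ge1$,
\begin{equation}\label{bound}
D(k)\le\max\{k,\,2j(k)\}.
\end{equation}
Equality holds for $k\le10$ and for all sufficiently large $k$.
\end{theorem}

The first values are
\[
\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&10\\ \hline
D(k)&1&2&3&4&6&6&8&10&10&12
\end{array}
\]
For large $k$ the theorem gives
\[
D(k)=2\left\lfloor \frac{\sqrt{2k^2+1}-1}{2}\right\rfloor>\sqrt2\,k-3 .
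\]
Thus the constant $\sqrt2$ is the right one. The exact value is nevertheless not given by the eigenvalue count, which allows $2\lfloor k/\sqrt2\rfloor$. That number is too large for a set of $k$ of density $1/2$. We have not estimated the point from which our general construction works, so equality in \eqref{bound} remains unproved for finitely many $k\ge11$.

Both halves of the proof concern the Jacobi matrix of the Krawtchouk polynomials, which was brought into this subject in \cite{CDEL}. Any graph that beats \eqref{bound} would have to realize this matrix. A vertex of maximal amplitude in each layer then shows that every recurrence coefficient is at most the product of two integer degrees. The resulting system of inequalities forces \eqref{jk}.

Conversely, we realize the matrix under the sole condition \eqref{jk}. The construction is related to equitable partitions \cite{CDDEKL} and to the node splitting of Kay \cite[Section~4]{Kay}, which replaces one cell by several cells with different amplitudes. In our scheme the vertices of a cell may have different numbers of neighbors in the next cells. This freedom removes the divisibility obstructions.

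The plan is as follows.

Section 2 collects the facts on the spacing of eigenvalues.

In Section 3, we describe the graphs that realize the Krawtchouk matrix.

In Section 4, we prove the upper bound.

Section 5 presents the counterexample of degree five.

In Section 6, we give two rules for attaching a new layer to a graph.

Finally, in Section 7, these rules are used to build the extremal graphs.

\section{Perfect state transfer and the spacing of eigenvalues}

The material of this section is known \cite{Godsil,Kay,CG}. We include the short proofs.

Assume that \eqref{pst} holds. We may and do suppose that $G$ is connected. Let $k$ bound its degrees and let $D$ be the distance from $a$ to $b$. Denote by $E_\theta$ the spectral projections of $A$, and put
\[
\Phi=\{\theta:\ E_\theta e_a\ne0\}\subset[-k,k].
\]
By the Perron--Frobenius theorem, $\Phi$ contains the spectral radius $\rho$. It is the set of roots of the monic polynomial $f$ of least degree with $f(A)e_a=0$, and $f$ has integer coefficients. The vectors $e_a,Ae_a,\dots,A^De_a$ are linearly independent, so
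\begin{equation}\label{count}
D\le|\Phi|-1 .
\end{equation}

\begin{lemma}\label{spacing}
There is $h>0$ such that $h^2$ is an integer, $h^2\ge2$, and for all $\theta\in\Phi$
\begin{equation}\label{signs}
\frac{\rho-\theta}{h}\in\mathbb Z,\qquad
E_\theta e_b=(-1)^{(\rho-\theta)/h}E_\theta e_a .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pst}, $\gamma E_\theta e_b=e^{i\tau\theta}E_\theta e_a$. The projections are real and $E_\rho$ has positive entries. Hence $\gamma=e^{i\tau\rho}$, and $e^{i\tau(\theta-\rho)}=\pm1$ for $\theta\in\Phi$. The numbers $\rho-\theta$ therefore generate a nonzero subgroup $h\mathbb Z$ of $(\pi/\tau)\mathbb Z$. Since $e_a\neq e_b$, we must have $e^{i\tau h}=-1$. This gives \eqref{signs}.

The sum $\sum_{\theta,\theta'\in\Phi}(\theta-\theta')^2$ is an integer, and it is a positive integer multiple of $h^2$. So $h^2$ is rational. As $h$ is an algebraic integer, $h^2$ is an integer.

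Suppose that $h=1$. The mean of $\Phi$ is rational, so $\Phi\subset\mathbb Z$. Let $f_\pm$ be the product of the factors $X-\theta$ over those $\theta\in\Phi$ for which the sign in \eqref{signs} is $\pm$. Then $f_\pm(A)(e_a\pm e_b)=0$. Modulo $2$, the polynomials $f_+$ and $f_-$ are powers of $X-\rho$ and $X-\rho-1$, so they are coprime. Yet both annihilate the nonzero vector $e_a+e_b$ modulo $2$, which is a contradiction.
\end{proof}

From \eqref{count} and \eqref{signs} we get
\begin{equation}\label{Dh}
D\le 2k/h .
\end{equation}

\begin{remark}
If $G$ is regular, then $\rho$ is an integer. Since the mean of $\Phi$ is rational, $h$ is then rational, and so $h\ge2$. Thus Kay's bound $D\le k$ does hold for regular graphs.
\end{remark}

\section{From layered graphs to Krawtchouk polynomials}

Fix $j\ge1$ and introduce the positive integers
\begin{equation}\label{Lambda}
\Lambda_i=\frac{(i+1)(2j-i)}2,\qquad 0\le i\le 2j-1 .
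\end{equation}
They increase for $i\le j-1$ and satisfy
\begin{equation}\label{center}
\Lambda_{j-1-s}=\Lambda_{j+s}=\frac{j(j+1)}2-\frac{s(s+1)}2,\qquad 0\le s\le j-1 .
\end{equation}
Let $K$ be the Jacobi matrix of order $2j+1$ with zero diagonal and off-diagonal entries $\sqrt{\Lambda_i}$. It generates the monic polynomials
\begin{equation}\label{rec}
p_{i+1}(\theta)+\Lambda_{i-1}p_{i-1}(\theta)=\theta p_i(\theta),
\qquad p_0=1,\quad p_1=\theta .
\end{equation}
These are rescaled Krawtchouk polynomials \cite[Section~9.11]{KLS}. They are orthogonal with respect to the masses
\begin{equation}\label{masses}
w_m=4^{-j}\binom{2j}{j+m}\quad\text{at}\quad\theta_m=\sqrt2\,m,
\qquad -j\le m\le j .
\end{equation}
By \cite{CDEL}, the matrix $\exp(i\pi K/\sqrt2)$ maps the first basis vector to a unimodular multiple of the last one.

Consider a graph with layers $V_0=\{a\},V_1,\dots,V_j$, whose edges join only consecutive layers. We call it \emph{admissible} if it carries a positive function $x$, the \emph{amplitude}, such that $x(a)=1$ and, for $0\le i<j$,
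\begin{align}
\sum_{u\in V_i,\ u\sim v}x(u)&=x(v)&&(v\in V_{i+1}),\label{down}\\
\sum_{v\in V_{i+1},\ v\sim u}x(v)&=\Lambda_i\,x(u)&&(u\in V_i).\label{up}
\end{align}
Condition \eqref{down} says that $x(v)$ counts the shortest paths from $a$ to $v$. The \emph{double} of such a graph is obtained by identifying two copies of it along $V_j$. The degrees in $V_j$ are doubled and all other degrees are unchanged.

\begin{lemma}\label{double}
The double of an admissible graph has perfect state transfer at time $\pi/\sqrt2$ between the two copies of $a$, which are at distance $2j$.
\end{lemma}

\begin{proof}
Let $x_i$ be the restriction of $x$ to the layer $V_i$ of the first copy. Computing $\langle Ax_i,x_{i+1}\rangle$ by \eqref{down} and by \eqref{up} gives $\|x_{i+1}\|^2=\Lambda_i\|x_i\|^2$. For $i\le j$ put $f_i=x_i/\|x_i\|$, and let $f_{2j-i}$ be its mirror image. Then \eqref{down}, \eqref{up} and $\Lambda_{2j-1-i}=\Lambda_i$ give
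\[
Af_i=\sqrt{\Lambda_i}\,f_{i+1}+\sqrt{\Lambda_{i-1}}\,f_{i-1},
\qquad 0\le i\le 2j,
\]
where $\Lambda_{-1}=\Lambda_{2j}=0$. Thus $A$ acts as $K$ on the span of the $f_i$. The vectors $f_0$ and $f_{2j}$ correspond to the two copies of $a$.
\end{proof}

The next lemma is a converse. It is a special case of the theory of spectrally extremal vertices due to Coutinho \cite{CouExt}.

\begin{lemma}\label{converse}
In the setting of Section 2, suppose that $D=2j$, $h=\sqrt2$ and $\Phi=\{\theta_{-j},\dots,\theta_j\}$. Let $V_i$ be the set of vertices at distance $i$ from $a$ and $2j-i$ from $b$. Then there is a positive function $x$ on $V_0\cup\dots\cup V_{2j}$ satisfying \eqref{down} and \eqref{up} for all $0\le i<2j$.
\end{lemma}

\begin{proof}
For $l<2j$ we have $\langle A^le_a,e_b\rangle=0$. By \eqref{signs}, this means that
\[
\sum_{m=-j}^{j}(-1)^m\|E_{\theta_m}e_a\|^2\,\theta_m^l=0,\qquad 0\le l<2j .
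\]
This Vandermonde system has a one-dimensional space of solutions, so $\|E_{\theta_m}e_a\|^2=w_m$. Hence the vectors $x_i=p_i(A)e_a$, $0\le i\le 2j$, form an orthogonal basis of the cyclic subspace of $e_a$. After normalization, $A$ acts on this basis as $K$.

By \eqref{signs}, $e_b$ lies in this subspace. It is orthogonal to $x_0,\dots,x_{2j-1}$, so it is a multiple of $x_{2j}$. The matrix $K$ is invariant under reversal of the basis. Therefore $x_i$ is also a multiple of $p_{2j-i}(A)e_b$.

It follows that $x_i$ is supported within distance $i$ of $a$ and within distance $2j-i$ of $b$, that is, on $V_i$. There it agrees with $A^ie_a$, which is positive. Put $x=x_i$ on $V_i$. Relations \eqref{down} and \eqref{up} are now components of the identities $Ax_i=x_{i+1}+\Lambda_{i-1}x_{i-1}$.
\end{proof}

\section{From the Krawtchouk recurrence to the upper bound}

The obstruction that is not detected by counting eigenvalues comes from the following lemma.

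\begin{lemma}\label{integer}
Let $j>k/2$. Suppose that nonnegative integers $B_i,C_i$, $0\le i\le2j$, satisfy
\begin{equation}\label{BC}
B_i+C_i\le k\quad(0\le i\le 2j),\qquad
B_iC_{i+1}\ge\Lambda_i\quad(0\le i<2j).
\end{equation}
Then $2j(j+1)\le k^2$.
\end{lemma}

\begin{proof}
Assume that $j(j+1)/2>k^2/4$. The conditions \eqref{BC} are preserved when $(B_i,C_i)$ is replaced by $(C_{2j-i},B_{2j-i})$. So we may suppose that $B_j\le\lfloor k/2\rfloor$. We claim that
\[
B_{j+s}\le\lfloor k/2\rfloor-s,\qquad 0\le s\le j .
\]
Suppose that this holds for some $s<j$ and fails for $s+1$. Then $C_{j+s+1}\le\lceil k/2\rceil+s$, and by \eqref{center}
\[
B_{j+s}C_{j+s+1}\le\bigl(\lfloor k/2\rfloor-s\bigr)\bigl(\lceil k/2\rceil+s\bigr)
\le\frac{k^2}4-s^2<\Lambda_{j+s}.
\]
This contradicts \eqref{BC} and proves the claim. Taking $s=j$ gives $B_{2j}<0$, which is impossible.
\end{proof}

We can now prove \eqref{bound}. First note that
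\begin{equation}\label{sqrt3}
\lfloor 2k/\sqrt3\rfloor\le\max\{k,2j(k)\}.
\end{equation}
For $k\le6$ the left side equals $k$. For $k=7,\dots,11$ it equals $8,9,10,11,12$, while $2j(k)$ equals $8,10,10,12,14$. For $k\ge12$, \eqref{sqrt3} follows from $2j(k)>\sqrt2\,k-3$.

Suppose that a graph as in Section 2 has $D>\max\{k,2j(k)\}$. By \eqref{Dh}, \eqref{sqrt3} and Lemma~\ref{spacing}, we have $h=\sqrt2$. The mean $r$ of $\Phi$ is rational, so every element of $\Phi$ has the form $r+m\sqrt2$ with $m$ rational. These elements are algebraic integers, so $r$ and $m$ are integers. Moreover, $\Phi$ is invariant under the conjugation $m\mapsto-m$. If $m_0$ is the largest $m$ that occurs, then
\[
D\le|\Phi|-1\le 2m_0,\qquad |r|+\sqrt2\,m_0\le k .
\]

Put $j=j(k)+1$. Then $D\ge2j-1$, so $m_0\ge j$. On the other hand, $k^2<2j(j+1)$ gives $k<\sqrt2\,j+1/\sqrt2$. Hence $m_0=j$ and $r=0$.

It follows that $\rho=\sqrt2\,j$ and that $-\rho$ is an eigenvalue, so $G$ is bipartite. Let $S$ be the diagonal matrix with entries $\pm1$ that describes the bipartition. Then $E_{-\rho}=SE_\rho S$. The sign in \eqref{signs} is $+$ both at $\rho$ and at $-\rho$, and so $S_{aa}=S_{bb}$. Thus $D$ is even. This forces $D=2j$ and $\Phi=\{\theta_{-j},\dots,\theta_j\}$, and Lemma~\ref{converse} applies.

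In each layer $V_i$ choose a vertex at which $x$ takes its largest value $X_i$. Let $B_i$ and $C_i$ be the numbers of its neighbors in $V_{i+1}$ and in $V_{i-1}$. Then $B_i+C_i\le k$, while \eqref{up} and \eqref{down} give
\[
\Lambda_iX_i\le B_iX_{i+1},\qquad X_{i+1}\le C_{i+1}X_i .
\]
So \eqref{BC} holds. Since $2j=D>k$, Lemma~\ref{integer} yields $2j(j+1)\le k^2$. This contradicts $j=j(k)+1$, and \eqref{bound} is proved.

\section{The case of degree five}

Before turning to the general construction, we describe the first case in which the distance exceeds the degree. Take $j=3$, so that $\Lambda_0=3$, $\Lambda_1=5$ and $\Lambda_2=6$.

The layer $V_1$ consists of three neighbors $u_1,u_2,u_3$ of $a$, each of amplitude $1$.

The layer $V_2$ has nine vertices. Two of them have amplitude $2$: the vertex $y$ is joined to $u_1,u_2$, and the vertex $y'$ is joined to $u_2,u_3$. The other seven, $z_1,\dots,z_7$, have amplitude $1$. We join $z_1,z_2,z_3$ to $u_1$, the vertex $z_4$ to $u_2$, and $z_5,z_6,z_7$ to $u_3$.

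The layer $V_3$ consists of
\begin{itemize}
\item three vertices of amplitude $4$, each joined to $y$ and $y'$;
\item seven vertices of amplitude $2$, the $l$-th joined to $z_l$ and $z_{l+1}$, with indices modulo $7$;
\item fourteen vertices of amplitude $1$, two attached to each $z_l$.
\end{itemize}

Relation \eqref{down} is clear. Relation \eqref{up} amounts to the identities
\begin{gather*}
3=1+1+1,\qquad 5=2+1+1+1=2+2+1,\\
6\cdot2=4+4+4,\qquad 6=2+2+1+1 .
\end{gather*}
The double $G_5$ has $50$ vertices and maximum degree $5$. By Lemma~\ref{double} it has perfect state transfer over distance $6$.

If two graphs have perfect state transfer at the same time, then so does their Cartesian product, and both the distances and the maximum degrees add \cite{CDDEKL}. The path $P_3$ has transfer time $\pi/\sqrt2$, as does $G_5$. Hence the graphs
\[
G_5\,\square\,P_3,\qquad G_5\,\square\,P_3\,\square\,P_3,\qquad G_5\,\square\,G_5
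\]
attain \eqref{bound} for $k=7,9,10$. Hypercubes attain it for $k=1,2,3,4,6$. The case $k=8$ is treated in Remark~\ref{eight}.

\section{A scheme for attaching a new layer}

We build admissible graphs one layer at a time. A \emph{cell} of \emph{type} $t$ is a subset of a layer on which $x$ is constant and whose vertices have exactly $t$ neighbors each in the preceding layer. Every layer will be partitioned into cells, and each cell will be extended independently of the others.

Throughout this section, $S\subset V_i$ is a cell with $n$ vertices, and $\Lambda=\Lambda_i$. To \emph{extend} $S$ means to create new cells in $V_{i+1}$, joined only to $S$, so that \eqref{down} holds on the new cells and \eqref{up} holds on $S$.

\begin{lemma}\label{attach}
Let $t_1,\dots,t_r$ and $m_1(v),\dots,m_r(v)$, $v\in S$, be positive integers. Put $M_l=\sum_{v\in S}m_l(v)$, and assume that
\begin{enumerate}
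\item[(a)] $\sum_l t_lm_l(v)=\Lambda$ for every $v\in S$;
\item[(b)] $n_l=M_l/t_l$ is an integer for every $l$;
\item[(c)] $m_l(v)\le n_l$ for all $l$ and $v$.
\end{enumerate}
Then $S$ can be extended by cells $S_l$ of type $t_l$ and size $n_l$, in such a way that $v$ has $m_l(v)$ neighbors in $S_l$.
\end{lemma}

\begin{proof}
Label the vertices of $S_l$ by the residues modulo $n_l$. Form a list of length $M_l$ in which each $v\in S$ occupies $m_l(v)$ consecutive positions. Join the vertex in position $p$ to the vertex of $S_l$ with label $p \bmod n_l$. By (c) no edge is repeated, and by (b) every vertex of $S_l$ gets $t_l$ neighbors. Give $S_l$ the amplitude $t_l\,x(S)$. Then \eqref{down} holds, and \eqref{up} follows from (a).
\end{proof}

\begin{remark}\label{eight}
This lemma settles the case $k=8$. Here $j=5$ and $(\Lambda_0,\dots,\Lambda_4)=(5,9,12,14,15)$. We write $t^m$ to mean that each vertex of a cell receives $m$ new neighbors of type $t$.

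The layer $V_1$ is a cell of size $5$. Applying $2^21^5$ gives cells of sizes $5$ and $25$. Applying $2^6$ to both gives cells of type $2$ and sizes $15$ and $75$. Next, $3^22^4$ gives cells of type $3$ and sizes $10,50$, and cells of type $2$ and sizes $30,150$. Split $10=6+4$ and $50=42+8$. Finally, apply $3^5$ to the cells of sizes $6,42,30,150$, and $4^32^11^1$ to the cells of sizes $4$ and $8$. All degrees in the double are at most $8$, and the distance is $10$.
\end{remark}

In the next two lemmas we repeatedly use a simple observation. If each of $n$ integers can be chosen from two consecutive values, then their sum can be any one of $n+1$ consecutive integers.

The first rule wastes some degree, but it does not make the cells smaller.

\begin{lemma}\label{outer}
Let $t\ge100$ be an integer, let $\lambda\in\{1,2\}$, and put $\beta=\Lambda/t+9\sqrt t$. Assume that
\[
\Lambda\ge\lambda t^2+5t,\qquad n\ge\beta .
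\]
Then $S$ can be extended by cells of type at most $t$ and size at least $\lambda n$, so that every vertex of $S$ has at most $\beta$ new neighbors.
\end{lemma}

\begin{proof}
We use the types $t_1=t$, $t_2=q=\lceil\sqrt t\,\rceil$ and $t_3=1$. Note that $10\le q\le1.1\sqrt t$ and $n\ge t$. Choose
\[
m_1(v)\in\{\lfloor\Lambda/t\rfloor-4,\ \lfloor\Lambda/t\rfloor-3\}
\]
so that $t$ divides $M_1$. The remainder $R(v)=\Lambda-tm_1(v)$ lies in $[3t,5t)$. Next choose
\[
m_2(v)\in\{\lfloor R(v)/q\rfloor-2,\ \lfloor R(v)/q\rfloor-1\}
\]
so that $q$ divides $M_2$. Put $m_3(v)=R(v)-qm_2(v)$, which lies in $[q,3q)$. Then (a) and (b) hold. Moreover,
\[
m_1(v)>\Lambda/t-5\ge\lambda t,\qquad
m_2(v)>3t/q-3\ge2q,\qquad m_3(v)\ge2 .
\]
Hence $n_l\ge\lambda n$ for every $l$. Finally,
\[
m_1(v)+m_2(v)+m_3(v)\le\Lambda/t+5t/q+3q\le\beta\le n ,
\]
which gives the bound on the degrees and also (c).
\end{proof}

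The second rule controls the degree exactly, at the price of smaller cells.

\begin{lemma}\label{inner}
Let $C\ge5$, $d$ and $Q$ be positive integers with $Q$ even, and put $\delta=dC-\Lambda$. Assume that
\[
30\le\delta\le3d-9,\qquad n\ge\max\{CQ,\,C^3,\,Cd\},
\]
and that $n(\Lambda-d)$ is even. Then $S$ can be extended by four cells of types $C$, $C-2$, $C-3$, $C-4$, so that every vertex of $S$ has exactly $d$ new neighbors. Each new cell has size at least $n/C$, and the size of the cell of type $C$ is divisible by $Q$.
\end{lemma}

\begin{proof}
Choose $g(v)\in\{\lceil\delta/3\rceil,\lceil\delta/3\rceil+1\}$ and $z(v)\in\{1,2\}$. For the four types in the stated order, put
\begin{equation}\label{pattern}
m_1=d-g,\qquad m_2=z+3g-\delta,\qquad m_3=\delta-2g-2z,\qquad m_4=z .
\end{equation}
These numbers are positive because $30\le\delta\le3d-9$. Their sum is $d$, and $2m_2+3m_3+4m_4=\delta$. So (a) holds for any such choice.

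Let $Y=\sum_vg(v)$ and $Z=\sum_vz(v)$. Since $n\ge CQ$, we can choose $g$ so that $M_1=nd-Y$ is divisible by $CQ$. With $u=C-3$, the remaining conditions in (b) read
\begin{equation}\label{cong}
\begin{aligned}
Z&\equiv0&&\pmod{u-1},\\
Z&\equiv n\delta-3Y&&\pmod{u+1},\\
2Z&\equiv n\delta-2Y&&\pmod u .
\end{aligned}
\end{equation}
As $Q$ and $n(\Lambda-d)$ are even, we have
\[
Y\equiv nd\pmod2,\qquad n\delta\equiv nd(C-1)\equiv ndu\pmod 2 .
\]

If $u$ is even, then $n\delta$ is even, and the last condition in \eqref{cong} prescribes $Z$ modulo $u/2$. The moduli $u-1$, $u+1$, $u/2$ are pairwise coprime.

If $u$ is odd, then $n\delta-3Y$ is even, so the first two conditions are compatible. The last one prescribes $Z$ modulo $u$, which is coprime to $u^2-1$.

In both cases \eqref{cong} is solvable. Its solutions are periodic with period $u^3-u<n$, so one of them lies in $[n,2n]$. We choose $z$ accordingly.

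All the $m_l(v)$ are at least $1$, and so $n_l\ge n/C\ge d$. This gives (c).
\end{proof}

\section{From the attachment scheme to the extremal graphs}

We now show that $D(k)\ge2j(k)$ for all sufficiently large $k$. Put
\[
j=j(k),\qquad B=\lceil k/2\rceil,\qquad C=\lfloor k/2\rfloor,\qquad W=\lceil k^{4/5}\rceil .
\]
Then $j=k/\sqrt2+O(1)$, and the definition of $j(k)$ gives
\begin{equation}\label{gap}
0\le BC-\frac{j(j+1)}2<j+1 .
\end{equation}
By Lemma~\ref{double}, it suffices to construct an admissible graph in which the degrees are at most $k$ outside $V_j$ and at most $C$ in $V_j$.

Let $V_1$ be a single cell of $\Lambda_0=j$ vertices joined to $a$. For $1\le i<j$, step $i$ extends every cell of $V_i$ and so produces $V_{i+1}$. We first make the cells exponentially large, and then use up part of their size near the middle layer.

\medskip
\noindent\emph{The steps $1\le i<j-W$.}
We apply Lemma~\ref{outer} with
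\[
(t,\lambda)=
\begin{cases}
\bigl(\lfloor\sqrt{\Lambda_i}/2\rfloor,\ 2\bigr),& i\le j/100,\\[2pt]
\bigl(\lfloor\sqrt{\Lambda_i}\rfloor-3,\ 1\bigr),& i>j/100 .
\end{cases}
\]
Since $\Lambda_i\ge2j-1$, we have $t\ge100$ and $\Lambda_i\ge\lambda t^2+5t$ for large $k$. Also $t\le\sqrt{\Lambda_i}\le k/2$, and in both cases
\[
\beta\le\lambda\sqrt{\Lambda_i}+7\sqrt k .
\]
The numbers $\Lambda_i$ increase, so by induction the cells of $V_i$ have type at most $\sqrt{\Lambda_i}$. A vertex of $V_i$ therefore has degree at most
\begin{equation}\label{deg}
(\lambda+1)\sqrt{\Lambda_i}+7\sqrt k .
\end{equation}
For $i\le j/100$ we have $\Lambda_i\le(i+1)j\le k^2/100$, and \eqref{deg} is less than $k$. For $j/100<i<j-W$, formula \eqref{center} gives $\Lambda_i\le k^2/4-W^2/2$, and so
\begin{equation}\label{slack}
2\sqrt{\Lambda_i}\le k-W^2/k\le k-k^{3/5}.
\end{equation}
Again \eqref{deg} is less than $k$.

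It remains to check the condition $n\ge\beta$. For $i=1$ we have $n=j$ and $\beta=O(\sqrt k)$. For $i\ge2$ we have $n\ge2j>k>\beta$.

At the end of these steps, every cell of $V_{j-W}$ has at least $2^{\lfloor j/100\rfloor}$ vertices. By \eqref{slack}, its type is at most $C-2$.

\medskip
\noindent\emph{The steps $j-W\le i<j$.}
Put
\[
P=C(C-1)\cdots(C-29),\qquad Q=P^8,\qquad \Delta_i=BC-\Lambda_i .
\]
By \eqref{center} and \eqref{gap},
\begin{equation}\label{Delta}
\frac{(j-i)(j-i-1)}2\le\Delta_i=O(k^{8/5}).
\end{equation}
We maintain the following property, which holds for $i=j-W$.

\begin{quote}
$(*)$ Every cell of $V_i$ has type at most $C$. If its type exceeds $C-2$, then its size is divisible by $P^{\min\{8,\,j-i\}}$.
\end{quote}

In each step below, the new cells have size at least $n/C$. Thus all cells that occur have size at least
\[
2^{\lfloor j/100\rfloor}k^{-W}>k^{300}.
\]
This is enough for the size hypothesis of Lemma~\ref{inner}.

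Let $d_0=\lceil(\Lambda_i+30)/C\rceil$. Then $d_0\le B+1$, and $d_0\le B$ if $\Delta_i\ge30$. By \eqref{Delta}, $d_0\ge B-O(k^{3/5})$. Hence for $d\in\{d_0,d_0+1\}$ we have
\[
30\le dC-\Lambda_i<2C+30\le3d-9 ,
\]
as Lemma~\ref{inner} requires. Consider a cell $S\subset V_i$ of size $n$. There are three cases.

Suppose first that $S$ has type at most $C-2$. Choose $d\in\{d_0,d_0+1\}$ of the same parity as $\Lambda_i$, and apply Lemma~\ref{inner}. The vertices of $S$ have degree at most $(C-2)+(B+2)=k$. The new cells satisfy $(*)$.

Suppose next that $S$ has type greater than $C-2$ and that $\Delta_i\ge30$. By $(*)$, $n$ is even. So Lemma~\ref{inner} applies with $d=d_0\le B$. The vertices of $S$ have degree at most $C+B=k$. The new cells again satisfy $(*)$.

Suppose finally that $S$ has type greater than $C-2$ and that $\Delta_i<30$. Then \eqref{Delta} gives $j-i\le8$, so $n$ is divisible by $P^{j-i}$. We apply Lemma~\ref{attach} directly, with
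\[
t_1=C,\quad m_1(v)=B-1,\qquad t_2=C-\Delta_i,\quad m_2(v)=1 .
\]
Condition (a) is the identity $BC-\Delta_i=\Lambda_i$. Both types divide $P$, so the sizes $n(B-1)/C$ and $n/(C-\Delta_i)$ are integers divisible by $P^{j-i-1}$. They are at least $n/C\ge B$, which gives (c). Thus $(*)$ is preserved, and the vertices of $S$ have degree at most $C+B=k$.

\medskip
After step $j-1$ we have an admissible graph. By $(*)$, the vertices of $V_j$ have degree at most $C$ in it, and hence at most $2C\le k$ in its double. The double is a simple graph of maximum degree at most $k$, with perfect state transfer over distance $2j(k)$.

For large $k$ we have $2j(k)\ge k$. Together with Sections 4 and 5 and Remark~\ref{eight}, this completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
In the graphs constructed here, $|\Phi|=D+1$ and the eccentricity of $a$ is $D$. The transferring vertices are therefore spectrally extremal, and Theorem~\ref{main} also answers Kay's question in the restricted setting of \cite[Section~3]{Kay}.
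\end{remark}

\end{document}
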